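# Connectedness and Lyubeznik numbers: exact formulas and the range of embedding independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez-Betancourt, Spiroff and Witt computed the Lyubeznik number $\lambda_{1,2}$ from connectedness data and bounded $\lambda_{t,t+1}$ from below. We replace their bound by an exact formula for every $t$ in its range. We characterize each threshold of the connectedness dimension in that range by the vanishing of one module, and show that the Lyubeznik table alone does not suffice. For equidimensional projective varieties in characteristic zero, we determine in every dimension exactly which $\lambda_{i,j}$ are always independent of the embedding. We also construct normal varieties whose Lyubeznik numbers depend on the embedding, answering a question of Wang and of Reichelt, Saito and Walther.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a complete regular local ring of dimension $n$, with $k$ separably closed, and put $E=H^n_{\mathfrak m}(R)$. Let $A=R/I$ be equidimensional of dimension $d\ge2$, and write $X=\operatorname{Spec}A\subset S=\operatorname{Spec}R$. If $R$ contains a field, the Lyubeznik numbers are given by [L1, HS]
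$$H^i_{\mathfrak m}(H^{n-j}_I(R))\cong E^{\lambda_{i,j}(A)}.$$

For $-1\le t\le d-2$, join two irreducible components of $X$ by an edge if their intersection has dimension $>t$. Let $\gamma_t$ be the number of connected components of this graph. Thus $\gamma_{-1}=1$, and for $t\geq0$ we have $\gamma_t=\#\Gamma_{d-t-1}(A)$ in the notation of [NSW]. The connectedness dimension satisfies $c(A)\ge t+1$ if and only if $\gamma_t=1$ [NSW, Proposition 2.5]. We set $\dim\varnothing=-\infty$.

### Previous results

In equal characteristic, $\lambda_{0,1}=\gamma_0-1$ (see [Wal]) and $\lambda_{d,d}=\gamma_{d-2}$ [L2, Z1]. The main theorem of Núñez-Betancourt, Spiroff and Witt [NSW, Theorem 5.4] gives
$$\lambda_{t,t+1}(A)\ge\gamma_t-\gamma_{t-1}\quad(0\le t\le d-2),\qquad\text{with equality for }t\le1.\tag{1.1}$$
They deduce that $c(A)\ge2$ if and only if $\lambda_{0,1}=\lambda_{1,2}=0$, when $d\geq3$. For higher thresholds they obtain a sufficient condition. To my knowledge these are still the best general results of this kind.

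Now let $A$ be the local ring at the vertex of the cone over a projective variety. Its Lyubeznik numbers are independent of the embedding in characteristic $p$ [Z2] and for smooth varieties [GS, Sw]. In characteristic zero the following is known.

- The numbers $\lambda_{0,1}$, $\lambda_{d,d}$ and $\lambda_{1,2}$ are independent of the embedding for equidimensional varieties [Wal, Z1, NSW].
- Reichelt, Saito and Walther [RSW] proved independence for rational homology manifolds and gave reducible counterexamples in general.
- Wang [Wan] gave irreducible, non-normal counterexamples. Both [RSW] and [Wan] leave the normal case open.
- Reichelt, Walther and Zhang [RWZ] proved independence of most entries in Picard number one, and independence for certain varieties of dimension at most four.

### New results

Suppose $R$ contains a field, with prime field $\Lambda$. Let $\nu:\widetilde X\to X$ be the normalization. For a closed set $Z$, let $u_Z$ be the inclusion of its complement. Define étale sheaves on $X$ by
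$$\mathcal F_t=\bigcup_{\dim Z\le t}u_{Z*}\Lambda\ \subset\ \nu_*\Lambda,\qquad \mathcal B_t=\mathcal F_t/\mathcal F_{t-1}.$$
The coefficients are discrete, even if $\Lambda=\mathbb Q$. These sheaves involve only connectedness data: a germ of $\mathcal F_t$ is a function on the local branches of $X$ that agrees on any two branches meeting over a prime of dimension $>t$.

**Theorem A.** *If $R$ contains a field and $0\le t\le d-2$, then*
$$\lambda_{t,t+1}(A)=\max_{\dim Z\le t-2}\dim_\Lambda H^0(X\setminus Z,\mathcal B_t),\qquad \gamma_t-\gamma_{t-1}=\dim_\Lambda H^0(X,\mathcal B_t).$$
*The restriction maps from $X$ to $X\setminus Z$ are injective. Hence equality holds in (1.1) if and only if sections of $\mathcal B_t$ extend across all closed sets of dimension $\le t-2$.*

For $t\le1$ the only such closed set is empty, which recovers the equality in (1.1). In [NSW, Example 5.5], three fourfolds meet pairwise in three planes. Off the origin, $\mathcal B_2$ is constant of rank one on each punctured plane. So $\lambda_{2,3}=3$, although $\gamma_2-\gamma_1=2$.

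**Theorem B.** *In any characteristic, for $0\le t\le d-2$,*
$$H^{n-1}_{\mathfrak m}\big(\tau^{\ge n-t-1}R\Gamma_I(R)\big)\cong E^{\gamma_t-1}.$$
*In particular, $c(A)\ge t+1$ if and only if this module vanishes. If $R$ contains a field, then*
$$\sum_{i=0}^t\lambda_{i,i+1}-\sum_{i=0}^{t-2}\lambda_{i,i+2}\ \le\ \gamma_t-1\ \le\ \sum_{i=0}^t\lambda_{i,i+1}.\tag{1.2}$$

The upper bound in (1.2) is [NSW, Proposition 6.10]. The ramified mixed characteristic case of Theorem B uses the preprint [Sc]. Nothing else here depends on that preprint.

**Theorem C.** *For $2\le a<b\le d-2$ there are two equidimensional completed Stanley–Reisner rings over $k$, of dimension $d$, with the same Lyubeznik table and with connectedness dimensions $a$ and $b$.*

So among the conditions $c(A)\ge i$ with $1\le i\le d-1$, the table detects only the known cases $i=1,2,d-1$.

Call a pair $0\le i\le j\le d$ **stable** if
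$$j<d\ \text{ and }\ j-i\le2,\qquad\text{or}\qquad j=d\ \text{ and }\ i\in\{0,1,d-1,d\}.$$

**Theorem D.** *Fix a field of characteristic zero and $d\ge2$.*

1. *If $(i,j)$ is stable, then $\lambda_{i,j}$ of the cone is independent of the embedding for every equidimensional projective variety of dimension $d-1$.*
2. *If $(i,j)$ is not stable, then it depends on the embedding for some geometrically integral projective variety of dimension $d-1$.*

**Theorem E.** *For every $N\ge4$ there is a normal, geometrically integral projective $N$-fold over $\mathbb Q$, with hypersurface singularities, whose numbers $\lambda_{i,N+1}$ $(2\le i\le N-2)$ and $\lambda_{0,j}$ $(4\le j\le N)$ all depend on the embedding. For normal equidimensional varieties of dimension at most three, no Lyubeznik number depends on the embedding.*

## 2. Proof of Theorem B

We write $\dim M$ for the dimension of the support of a module or sheaf. Besides Grothendieck's vanishing theorem, we use the following results.

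- **Hartshorne–Lichtenbaum vanishing** [Ha]. In a regular local ring $R$ of dimension $n$, $H^n_J(R)=0$ if $\dim R/J\ge1$.
- **The second vanishing theorem.** For $R$ as in §1, $H^{n-1}_J(R)=0$ if $\dim R/J\ge2$ and the punctured spectrum of $R/J$ is connected. See [Og, PS, HL] in equal characteristic, [Z3] in the unramified case, and [Sc] in the ramified case.
- **Grothendieck's connectedness theorem** [BS, §19.2]. For $r\in\mathfrak m$, $c(A/rA)\ge\min\{c(A),d-1\}-1$.

Localizing the first result gives
$$\dim H^{n-j}_I(R)\le j-1\qquad(j<d).\tag{2.1}$$

Put $K=R\Gamma_I(R)$ and
$$T_t(X)=H^{n-1}_{\mathfrak m}(\tau^{\ge n-t-1}K),\qquad U_t(X)=H^n_{\mathfrak m}(\tau^{\le n-t-2}K).$$
We have $R\Gamma_{\mathfrak m}K=E[-n]$, and (2.1) gives $H^n_{\mathfrak m}(\tau^{\ge n-t-1}K)=0$. Hence there is an exact sequence
$$0\to T_t(X)\to U_t(X)\to E\to0.\tag{2.2}$$

**Step 1: if $\gamma_t=1$, then $T_t(X)=0$.** For $t=0$ this is the second vanishing theorem. For $t\ge1$ we cut by a hypersurface, as in [Z1, NSW].

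Let $M=H^{n-t-1}_I(R)$. By (2.1), the $t$-dimensional primes in its support are associated primes. There are countably many, since $M$ is countably generated. Countable prime avoidance holds in complete local rings [SV], so we can choose $r\in\mathfrak m$ outside these primes and outside the minimal primes of $I$. Then $\dim\Gamma_{(r)}M\le t-1$. Also $X'=\operatorname{Spec}A/rA$ is equidimensional of dimension $d-1$, and $c(A/rA)\ge t$.

Since $R\Gamma_{(r)}$ has cohomological dimension at most one, there is a triangle
$$(\Gamma_{(r)}M)[t+1-n]\to R\Gamma_{(r)}\tau^{\ge n-t-1}K\to\tau^{\ge n-t}R\Gamma_{I+(r)}(R).$$
Apply $R\Gamma_{\mathfrak m}$. As $H^t_{\mathfrak m}(\Gamma_{(r)}M)=0$, we get an injection $T_t(X)\hookrightarrow T_{t-1}(X')$. The target vanishes by induction.

**Step 2: the general case.** Let $X_1,\dots,X_{\gamma_t}$ be the unions of irreducible components given by the connected components of the graph. Their pairwise intersections have dimension $\le t$. Local cohomology of $R$ with support in such a set vanishes in degrees $<n-t$. By Mayer–Vietoris, $\bigoplus_aR\Gamma_{X_a}(R)\to K$ is therefore an isomorphism on cohomology in degrees $\le n-t-2$.

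So $U_t(X)=\bigoplus_aU_t(X_a)$. By Step 1 and (2.2), each summand maps isomorphically to $E$. Hence $T_t(X)\cong E^{\gamma_t-1}$.

**Step 3: the inequalities.** The hypercohomology spectral sequence of $\tau^{\ge n-t-1}K$ has $E_2^{i,n-j}=E^{\lambda_{i,j}}$ for $j\le t+1$. By (2.1), its terms of total degree $n$ vanish, and those of total degree $n-1$ have $(i,j)=(i,i+1)$ with $i\le t$. A differential into one of the latter starts at a position $(i',i'+2)$ with $i'\le t-2$. The rank of the Matlis dual is additive on Artinian modules, so (1.2) follows. ∎

## 3. Proof of Theorem A

In this section $R$ contains $\Lambda$. A *sheaf* is a constructible étale sheaf of $\Lambda$-vector spaces. Subsheaves of constructible sheaves are constructible and satisfy the ascending chain condition [SGA4, IX, §2]. We regard sheaves on closed subsets as sheaves on $S$.

### 3.1. Local cohomology with coefficients

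Define
$$D(F)=R\operatorname{Hom}_\Lambda(F,\mathcal O_{S_{\mathrm{\acute et}}})\in D(R),\qquad M_j(F)=H^{n-j}D(F).$$
This is an elementary substitute for the Riemann–Hilbert functors used in [GS, RSW, BBLSZ]. It does not require $A$ to be algebraizable. We have $D(\Lambda_X)=R\Gamma_I(R)$. An exact sequence $0\to F'\to F\to F''\to0$ gives a long exact sequence
$$\cdots\to M_j(F'')\to M_j(F)\to M_j(F')\to M_{j-1}(F'')\to\cdots.\tag{3.1}$$

Resolve $F$ by finite sums of sheaves $u_!\Lambda$, where $u:U\to S$ is étale and $U$ is affine. This represents $D(F)$ by a complex of sums of the flat modules $\mathcal O(U)$. Since $R$ has finite global dimension, this complex computes derived tensor products. Thus for a map $R\to R'$ of Noetherian rings,
$$D(F)\otimes^L_RR'\cong D_{R'}(F|_{\operatorname{Spec}R'}).\tag{3.2}$$
In particular, the derived fibre of $D(F)$ at a geometric point $x=\operatorname{Spec}\kappa$ is $\operatorname{Hom}_\Lambda(F_x,\kappa)$, in degree zero.

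**Lemma 3.1.** *Let $K$ be a complex over a regular local ring $R$ of dimension $n$. If all $K\otimes^L\kappa(\mathfrak p)$ lie in $D^{\le b}$, then $K\in D^{\le b+n}$. If they all lie in $D^{\ge0}$ and vanish for $\operatorname{ht}\mathfrak p<h$, then $K\in D^{\ge h}$.*

*Proof.* The minimal injective resolution of $R$ shows that $K$ is a finite iterated extension of direct sums of the complexes $K\otimes^LE(R/\mathfrak p)[-\operatorname{ht}\mathfrak p]$. Each $E(R/\mathfrak p)$ is a filtered union of $R_{\mathfrak p}$-modules of finite length. So $K\otimes^LE(R/\mathfrak p)$ satisfies the same bounds as $K\otimes^L\kappa(\mathfrak p)$. ∎

Applying this to $D(F)$ and its localizations gives
$$M_j(F)=0\ \text{ for }j>\dim F,\qquad \dim M_j(F)\le j\ \text{ for all }j.\tag{3.3}$$
The same proof shows that $R\Gamma_{\mathfrak m}D(F)=D(F)\otimes^LE[-n]$ vanishes if $F$ has zero stalk at $\mathfrak m$. In general that stalk is $\Gamma(S,F)$, since $R$ is strictly henselian. Mapping $F$ onto the corresponding skyscraper sheaf gives
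$$R\Gamma_{\mathfrak m}D(F)\cong\operatorname{Hom}_\Lambda(\Gamma(S,F),E)[-n].\tag{3.4}$$

### 3.2. Vanishing for finite maps

The next lemma extends the two vanishing theorems from closed immersions to finite maps. A related use of auxiliary variables and translations appears in [Sc, §5].

**Lemma 3.2.** *Let $B$ be a domain of dimension $e$ that is a finite $R$-algebra, and let $\pi:Y=\operatorname{Spec}B\to S$. Then $D(\pi_*\Lambda)\in D^{\le n-\min(e,2)}$.*

*Proof.* Write $B=R[z_1,\dots,z_r]/J$, and choose monic polynomials $f_i(z_i)\in J$. Put
$$H=H^r_{(f_1,\dots,f_r)}(R[z])=\bigotimes_i\big(R[z_i]_{f_i}/R[z_i]\big),\qquad K=R\Gamma_J(H)=R\Gamma_J(R[z])[r].$$
The module $H$ is free over $R$.

The ring $B$ is complete local. Vanishing of the cohomology of $K$ can therefore be checked after completing $R[z]$ at the unique maximal ideal containing $J$. This completion is regular of dimension $n+r$, has separably closed residue field, and has quotient $B$ modulo $J$. The vanishing theorems of §2 give
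$$K\in D^{\le n-\min(e,2)}.\tag{3.5}$$

Let $\operatorname{Res}:H\to R$ take the coefficient of $(z_1\cdots z_r)^{-1}$ in the expansion at infinity. The étale sheaf $\mathcal H$ associated with $H$ is supported on $W=V(f_1,\dots,f_r)$. The map $w:W\to S$ is finite, so $w_*$ is exact. We obtain a morphism in $D(R)$,
$$\varphi:K=R\operatorname{Hom}_W(\Lambda_Y,\mathcal H)\to R\operatorname{Hom}_S(\pi_*\Lambda,w_*\mathcal H)\xrightarrow{\operatorname{Res}}D(\pi_*\Lambda).$$
The Hasse derivatives $\partial^{[a]}$ in $z$, for $a\in\mathbb N^r$, extend to étale $R[z]$-algebras. They therefore act $R$-linearly on $\mathcal H$ and on $K$. For $a\ne0$ we have $\operatorname{Res}\circ\partial^{[a]}=0$, as one checks on Laurent monomials. Hence $\varphi$ factors through a morphism
$$\psi:C=\operatorname{Cone}\Big(\bigoplus_{a\ne0}K\xrightarrow{(\partial^{[a]})}K\Big)\longrightarrow D(\pi_*\Lambda).$$

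The formation of $K$, $\partial^{[a]}$ and $\varphi$ commutes with derived base change to an algebraically closed field $\kappa$. This follows from the Čech complex, from (3.2), and from base change for finite maps. Over $\kappa$, the morphism $\varphi$ is the direct sum of the residue maps
$$H^r_y(\kappa[z])\to\kappa,\qquad y\in Y(\kappa).$$
The source has a basis consisting of the elements
$$\prod_i(z_i-y_i)^{-a_i-1}=\pm\,\partial^{[a]}\prod_i(z_i-y_i)^{-1},\qquad a\in\mathbb N^r.$$
Their residues are $1$ for $a=0$ and $0$ otherwise.

So on each geometric fibre, $C$ lies in $D^{\le0}$ and $\psi$ is an isomorphism on $H^0$. The fibres of $\operatorname{Cone}\psi$ thus lie in $D^{\le-2}$. By Lemma 3.1, $\operatorname{Cone}\psi\in D^{\le n-2}$. By (3.5), $C\in D^{\le n-\min(e,2)}$. The lemma follows. ∎

Call $\pi_*\Lambda$ a *basic sheaf of dimension $e$* if, in addition, $B$ is normal.

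**Lemma 3.3.** *If $G$ is basic of dimension $e$ and $j<e$, then $\dim M_j(G)\le j-2$.*

*Proof.* Let $\mathfrak p$ be a prime with $\delta=\dim R/\mathfrak p\ge j-1$. Let $R'$ be the completed strict henselization of $R_{\mathfrak p}$, which has dimension $n-\delta$. By excellence, $B\otimes_RR'$ is normal. It is therefore a possibly empty product of complete local domains. Each has dimension $e-\delta$, because $B$ is a catenary local domain.

By (3.2) and Lemma 3.2, $D(G)\otimes R'$ has no cohomology above degree
$$n-\delta-\min(e-\delta,2)=n-\min(e,\delta+2)<n-j.$$
Faithful flatness gives $M_j(G)_{\mathfrak p}=0$. ∎

### 3.3. Saturated sheaves

Call $F$ *$t$-separated* if $F\to u_{Z*}u_Z^*F$ is injective for all closed $Z\subset S$ with $\dim Z\le t$. Call it *$t$-saturated* if all these maps are bijective. We need four facts.

**(i)** A basic sheaf of dimension $>t$ is $t$-saturated. Indeed, removing a nowhere dense closed subset does not disconnect a connected normal scheme.

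**(ii)** A $t$-separated sheaf $F$ embeds in a finite sum of basic sheaves of dimension $>t$ (compare [SGA4, IX, 2.14]). To see this, let $x$ be the spectrum of the separable closure of a residue field of $S$. Then $x_*x^*F$ is a filtered union of finite sums of basic sheaves. So $F$ maps to one such sum, injectively at $x$. By Noetherian induction, finitely many of these maps give an embedding. The summands of dimension $\le t$ can be dropped, because the resulting kernel is supported in dimension $\le t$.

**(iii)** If $F\subset G$, with $F$ $t$-saturated and $G$ $t$-separated, then $G/F$ is $t$-separated. Indeed, a local section of $G$ that lies in $F$ off $Z$ agrees off $Z$ with a section of $F$, and hence equals it.

**(iv)** If $F\subset G$ and $G$ is $t$-saturated, put
$$\operatorname{sat}_tF=\bigcup_{\dim Z\le t}u_{Z*}u_Z^*F\subset G.$$
By the ascending chain condition, this equals $u_{Z*}u_Z^*F$ for all sufficiently large $Z$ of dimension $\le t$. So it is $t$-saturated, and $\dim(\operatorname{sat}_tF/F)\le t$.

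**Lemma 3.4.**

1. *If $F$ is $t$-separated, then $\dim M_j(F)\le j-1$ for $j\le t$.*
2. *If $F$ is $(t+1)$-separated and $t$-saturated, then $\dim M_j(F)\le j-2$ for $j\le t+1$.*

*Proof.* By (ii), embed $F$ in a sum $G$ of basic sheaves, of dimension $>t$ in case 1 and $>t+1$ in case 2. Consider the exact sequence
$$M_j(G)\to M_j(F)\to M_{j-1}(G/F).$$
The first term has dimension $\le j-2$ by Lemma 3.3. The last has dimension $\le j-1$ by (3.3), which proves 1. In case 2, $G/F$ is $t$-separated by (iii), so part 1 improves the last bound to $j-2$. ∎

The next statement extends the formula for $\lambda_{d,d}$ in [L2, Z1] to sheaf coefficients.

**Proposition 3.5.** *Let $s\geq0$, and let $F$ be $(s-1)$-separated with $\dim F\le s$. Then $H^s_{\mathfrak m}(M_s(F))\cong E^b$, where*
$$b=\max_{\dim Z\le s-2}\dim_\Lambda H^0(S\setminus Z,F).$$

*Proof.* Embed $F$ in a sum of basic sheaves of dimension $\ge s$, and put $F^+=\operatorname{sat}_{s-2}F$. Then $\dim_\Lambda\Gamma(S,F^+)=b$. Also $M_s(F^+)\cong M_s(F)$ by (3.1) and (3.3).

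The sheaf $F^+$ is $(s-1)$-separated and $(s-2)$-saturated. So $\dim M_j(F^+)\le j-2$ for $j<s$ by Lemma 3.4, and $M_j(F^+)=0$ for $j>s$. In the spectral sequence
$$H^i_{\mathfrak m}(M_j(F^+))\Rightarrow H^{n+i-j}_{\mathfrak m}(D(F^+)),$$
all nonzero terms with $j\ne s$ therefore have total degree $\le n-2$. Hence $H^s_{\mathfrak m}(M_s(F^+))\cong H^n_{\mathfrak m}(D(F^+))$, which is $E^b$ by (3.4). ∎

### 3.4. Completion of the proof

The sheaf $\nu_*\Lambda$ is a sum of basic sheaves of dimension $d$. So $\mathcal F_t=\operatorname{sat}_t\Lambda_X$ is $t$-saturated and $(d-1)$-separated. The sheaf $\mathcal B_t$ has dimension $\le t$, and it is $(t-1)$-separated by (iii). This gives the injectivity of the restriction maps.

A global section of $\mathcal F_t$ is a function on the irreducible components of $X$ that agrees on components meeting in dimension $>t$. Thus $\dim\Gamma(X,\mathcal F_t)=\gamma_t$. Since $\Gamma(X,-)$ is exact, $\dim\Gamma(X,\mathcal B_t)=\gamma_t-\gamma_{t-1}$.

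As $\dim(\mathcal F_{t-1}/\Lambda_X)\le t-1$, (3.1) and (3.3) give $M_{t+1}(\mathcal F_{t-1})\cong H^{n-t-1}_I(R)$. Applying (3.1) to the sequence defining $\mathcal B_t$ gives
$$M_{t+1}(\mathcal F_t)\to H^{n-t-1}_I(R)\xrightarrow{\ \theta\ }M_t(\mathcal B_t)\to M_t(\mathcal F_t).$$
Since $t+1\le d-1$, Lemma 3.4(2) applies to $\mathcal F_t$. It shows that $\dim\ker\theta\le t-1$ and $\dim\operatorname{coker}\theta\le t-2$. By Grothendieck vanishing, $H^t_{\mathfrak m}(\theta)$ is an isomorphism. Proposition 3.5 with $F=\mathcal B_t$ and $s=t$ finishes the proof. ∎

## 4. Proof of Theorem C

Let $a\ne b$ lie in $[2,d-2]$. We construct a ring with $c(A)=a$ whose only nonzero Lyubeznik numbers are
$$\lambda_{0,2}=\lambda_{a,a+1}=\lambda_{b,b+1}=1,\qquad\lambda_{d,d}=2.\tag{4.1}$$
Exchanging $a$ and $b$ then proves the theorem.

Put $m=2d+b$. On the vertex set $\mathbb Z/3d$, take the facets
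$$\sigma_i=\{i+1,\dots,i+d\},\qquad0\le i\le m.$$
They form a strip whose two ends are glued along $\beta=\{1,\dots,b\}$. Add one more facet $\rho$, consisting of $\alpha=\{b+1,\dots,b+a\}\subset\sigma_b$ and $d-a$ new vertices. Let $A$ be the completed Stanley–Reisner ring. Consecutive $\sigma_i$ share $d-1$ vertices, and $\rho$ meets the strip exactly in $\alpha$. So $c(A)=a$.

For a set $\tau$ of vertices, let $\Lambda_\tau$ be the constant sheaf on the corresponding coordinate subspace. Then $M_j(\Lambda_\tau)=0$ for $j\ne|\tau|$. Let $G$ be the kernel of the difference map
$$\bigoplus_{i=0}^m\Lambda_{\sigma_i}\to\bigoplus_{i=1}^m\Lambda_{\sigma_{i-1}\cap\sigma_i}.$$
At a point whose set of nonzero coordinates is $\tau$, this is the coboundary map of the union of paths on $\{i:\tau\subset\sigma_i\}$. So it is surjective. If $\varnothing\ne\tau\subset\beta$, there are two paths, containing $0$ and $m$ respectively. Otherwise there is at most one.

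Put $G'=G\oplus\Lambda_\rho$. Then $\Gamma(S,G')=\Lambda^2$, and $M_j(G')=0$ for $j\ne d$ by (3.1). Put $\Lambda_\beta^\circ=\ker(\Lambda_\beta\to\Lambda_\varnothing)$. By the description of the stalks, the map $(g,h)\mapsto(g_b-h,\ g_0-g_m)$ gives an exact sequence
$$0\to\Lambda_X\to G'\to\Lambda_\alpha\oplus\Lambda_\beta^\circ\to0.$$
The nonzero modules $M_j(\Lambda^\circ_\beta)$ are $M_1\cong E$ and $M_b\cong M_b(\Lambda_\beta)$. By (3.1), the nonzero modules $M_j=H^{n-j}_I(R)$ are therefore
$$M_2\cong E,\qquad M_{a+1}\cong M_a(\Lambda_\alpha),\qquad M_{b+1}\cong M_b(\Lambda_\beta),\qquad M_d\cong M_d(G').$$
Applying (3.4) to $\Lambda_\alpha$, $\Lambda_\beta$ and $G'$ gives (4.1). ∎

For $t=d-2$ these rings attain the lower bound in (1.2), with a nonzero correction term.

## 5. Independence of the embedding

Lyubeznik numbers of cones are unchanged by extension of the ground field. A variety with two embeddings descends to a finitely generated field, and our examples will be defined over $\mathbb Q$. So we work over $\mathbb C$, in the classical topology, with rational coefficients.

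We use perverse sheaves [BBD] and mixed Hodge modules [Sa1, Sa2]. In particular we use hard Lefschetz: for a polarizable pure Hodge module $P$ on a projective variety $V$ and an ample class $L$, the map $L^s:H^{-s}(V,P)\to H^s(V,P)$ is bijective.

Let $V$ be projective of pure dimension $N=d-1$, with hyperplane class $L$. Let $C$ be its affine cone, and let $\pi:C^\circ=C\setminus\{0\}\to V$ be the projection. Put
$$P^m={}^p\mathcal H^m(\mathbb Q_V),\qquad K^{\ge m}={}^p\tau^{\ge m}\mathbb Q_V.$$
Both vanish for $m>N$. For a complex $K$ on $V$, write $H^q(C^\circ,K)$ for $H^q(C^\circ,\pi^*K)$. There is a Gysin sequence
$$H^{q-2}(V,K)\xrightarrow{L}H^q(V,K)\to H^q(C^\circ,K)\to H^{q-1}(V,K)\xrightarrow{L}H^{q+1}(V,K).\tag{5.1}$$

Under Riemann–Hilbert, $Q^j={}^p\mathcal H^j(\mathbb Q_C)$ is dual to the local cohomology module defining $\lambda_{\bullet,j}$. The dual form of [RSW, Proposition 1] is
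$$\lambda_{i,j}=\dim\mathcal H^{-i}(Q^j)_0.$$
Since $Q^j|_{C^\circ}=\pi^*P^{j-1}[1]$, the bound (2.1) gives
$$\dim P^m\le m-1\qquad(m<N).\tag{5.2}$$

**Lemma 5.1.** *Let $j\ge2$.*

1. *For $i\ge2$, $\lambda_{i,j}=\dim H^{1-i}(C^\circ,P^{j-1})$.*
2. *$\lambda_{0,j}=\dim H^{j-1}(C^\circ,K^{\ge j})$.*
3. *$\lambda_{1,j}$ is the rank of the connecting map $H^{j-2}(C^\circ,K^{\ge j})\to H^0(C^\circ,P^{j-1})$.*

Part 1 is the dual form of [RSW, Corollary 1].

*Proof.* The costalk at $0$ of an object of ${}^pD^{\ge a}$ lies in $D^{\ge a}$. Suppose the restriction of such an object to $C^\circ$ is pulled back from $V$. Then the map from its stalk cohomology at $0$ to its cohomology on $C^\circ$ is bijective in degrees $\le a-2$ and injective in degree $a-1$. Applying this to $Q^j$ proves 1.

The stalks of ${}^p\tau^{\le a}\mathbb Q_C$ lie in $D^{\le a}$, and $\mathbb Q_C$ has no stalk cohomology in positive degrees. The truncation triangles therefore give
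$$\mathcal H^{j-1}({}^p\tau^{\ge j+1}\mathbb Q_C)_0\cong\mathcal H^j({}^p\tau^{\le j}\mathbb Q_C)_0\cong\mathcal H^0(Q^j)_0,$$
$$\mathcal H^{j-2}({}^p\tau^{\ge j+1}\mathbb Q_C)_0\twoheadrightarrow\mathcal H^{j-1}({}^p\tau^{\le j}\mathbb Q_C)_0\twoheadrightarrow\mathcal H^{-1}(Q^j)_0.$$
By the first paragraph, the two left-hand groups are $H^{j-1}(C^\circ,K^{\ge j})$ and $H^{j-2}(C^\circ,K^{\ge j})$. Moreover, $\mathcal H^{-1}(Q^j)_0$ injects into $H^0(C^\circ,P^{j-1})$. This proves 2 and 3. ∎

Call a complex $K$ on $V$ *good* if $H^q(V,K)=0$ for $q<0$ and every ample class acts injectively on $H^0(V,K)$. For good $K$, (5.1) shows that
$$\pi^*:H^q(V,K)\xrightarrow{\ \sim\ }H^q(C^\circ,K)\qquad(q\le1).\tag{5.3}$$

**Proposition 5.2.** *Every $K^{\ge a}$ is good. For $2\le m<N$, the complex $P^m[1-m]$ is good.*

*Proof.* We may assume $a\le N$. Let $IC$ be the perverse intersection complex of $V$. The natural map $P^N\to IC$ is surjective and generically bijective. So, by (5.2), the $m$-th perverse cohomology of the fibre of $K^{\ge a}\to IC[-N]$ has dimension $\le m-1$, for every $m$. A perverse sheaf of dimension $\le m-1$ lies in $D^{\ge1-m}$ for the ordinary t-structure. The fibre therefore lies in $D^{\ge1}$. Hence $K^{\ge a}\in D^{\ge0}$, and
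$$H^0(V,K^{\ge a})\hookrightarrow IH^0(V),\qquad\mathcal H^0(K^{\ge a})_x\hookrightarrow\mathcal H^{-N}(IC)_x\quad(x\in V).\tag{5.4}$$
The first injection and hard Lefschetz show that $K^{\ge a}$ is good. The target of the second injection is the space of functions on the branches at $x$, which is pure of weight $0$.

Now put $P=P^m$ and $s=m-1\ge1$. By (5.2), $H^q(V,P)=0$ for $q<-s$. It remains to show that $L$ is injective on $H^{-s}(V,P)$.

*The module $P$ has weights $\le s$.* Let $\Phi$ be the fibre of $\mathbb Q_V\to IC[-N]$. It has weights $\le-1$, as shown in [PP, Proposition 6.4]. Indeed, $\mathcal H^q(\Phi)_x$ is a quotient of $\mathcal H^{q-1}(IC[-N])_x$, which has weights $\le q-1$, and upper bounds on weights can be checked on stalks [Sa2, §4.6]. Since $m<N$, we have $P={}^p\mathcal H^m\Phi$, which gives the claim.

*The submodule $W_{s-1}P$ has dimension $<s$.* Suppose not, and let $x$ be a general point of an $s$-dimensional component of its support. Then $\mathcal H^{-s}(W_{s-1}P)_x$ is nonzero and has weights $\le-1$. It injects into $\mathcal H^{-s}(P)_x$, because $P/W_{s-1}P$ lies in $D^{\ge-s}$.

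By (5.2), all $P^{m'}$ with $m'<m$ vanish near $x$. Near $x$ we thus have a triangle $P[-m]\to\mathbb Q_V\to K^{\ge m+1}$. It gives a surjection
$$\mathcal H^0(K^{\ge m+1})_x\twoheadrightarrow\mathcal H^{-s}(P)_x.$$
By (5.4), the source is pure of weight $0$. This is a contradiction.

It follows that $H^{-s}(V,W_{s-1}P)=0$. So $H^{-s}(V,P)$ injects into $H^{-s}(V,\operatorname{Gr}^W_sP)$. On the latter group $L$ is injective by hard Lefschetz, since $s\ge1$. ∎

**Proof of Theorem D(1).** We have $\lambda_{j,j}=0$ for $j<d$ by (2.1), and $\lambda_{0,d}=\lambda_{1,d}=0$ by Lemma 5.1. The cases $(0,1)$ and $(1,2)$ are in [Wal] and [NSW, Theorem 7.4]. For the remaining stable pairs, Lemma 5.1, Proposition 5.2 and (5.3) give
$$\lambda_{i,j}=\dim H^{1-i}(V,P^{j-1})\quad(i\ge2),\qquad\lambda_{0,2}=\dim H^1(V,K^{\ge2}),$$
$$\lambda_{1,3}=\operatorname{rank}\big(H^1(V,K^{\ge3})\to H^0(V,P^2)\big).$$
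None of these expressions involves $L$. ∎

## 6. Dependence on the embedding

The idea of singling out one polarization by means of an ample divisor comes from [RSW, §2.1]. The use of a node to shift the index $j$ comes from [Wan].

### 6.1. The construction

Fix $s\ge2$. Let $Z=Z'\times\mathbb P^1$, where $Z'$ is an abelian variety over $\mathbb Q$ of dimension $s-1$. Let $\ell'$ be the class of a very ample line bundle on $Z'$, let $f$ be the class of $Z'\times\{\mathrm{pt}\}$, and put $\ell=\ell'+f$. Choose a smooth divisor $\Delta$ over $\mathbb Q$ of class $\ell$. Write $H=H^*(Z)$ and $\bar H=H/\ell H$. Then
$$f:\bar H^{q-2}\to\bar H^q\quad\text{is nonzero for }2\le q\le s.\tag{6.1}$$
Indeed, $\bar H\cong H^*(Z')/(\ell')^2$, with $f$ acting as $-\ell'$. The abelian variety $Z'$ has a nonzero primitive class $v$ of degree $q-2<\dim Z'$. By the Lefschetz decomposition, $\ell'v\notin(\ell')^2H^*(Z')$.

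We use two kinds of integral projective varieties $Y$, of dimension $r$, with a single singular point $y$. Each has a resolution $\widetilde Y\to Y$, whose fibre over $y$ we call $F$.

- **Nodal case.** $Y=Y_r$ is $\mathbb P^r$ with two rational points identified, for $r\ge1$. Here $\widetilde Y=\mathbb P^r$ and $F$ consists of two points. The germ at $y$ is two $r$-planes meeting transversally in a point.
- **Normal case.** $Y$ is the quartic surface
$$x_0(x_1^3+x_2^3+x_3^3)+x_1^4+x_2^4+x_3^4=0,$$
so $r=2$. By the Jacobian criterion, its only singular point is $y=(1:0:0:0)$. The germ there is analytically the cone over the Fermat cubic $F$, since that cubic form is $3$-determined. Let $\widetilde Y$ be the blow-up at $y$. Projection from $y$ shows that $\widetilde Y$ is rational, so $H^1(\widetilde Y)=0$.

Define
$$V=\operatorname{Bl}_{\Delta\times y}(Z\times Y),\qquad\widetilde V=\operatorname{Bl}_{\Delta\times F}(Z\times\widetilde Y).$$
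Both are geometrically integral and projective over $\mathbb Q$, of dimension $N=s+r$, and $\widetilde V$ is smooth. The ideal of $y$ pulls back to the ideal of $F$, so there is a morphism $\mu:\widetilde V\to V$.

Locally analytically, $Y$ is a cone $\Sigma$ with coordinates $x$, and $\Delta$ has an equation $g=0$. In the chart $x=gx'$, the variety $V$ is again $Z\times\Sigma$. The other charts are smooth, and $\mu$ is an isomorphism over them. Thus the singular locus of $V$ is the strict transform of $Z\times y$, which we identify with $Z$. The map $\mu$ is an isomorphism off $Z$, and $\mu^{-1}(Z)\cong Z\times F$.

In particular $\mu$ is semismall, so $R\mu_*\mathbb Q[N]$ is a pure perverse sheaf. Every ample class of $V$ therefore satisfies hard Lefschetz on $H^*(\widetilde V)$.

**Two polarizations.** Let $h$ be ample on $Y$, and let $\mathcal E\subset V$ be the exceptional divisor. For $a\gg0$, the classes
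$$a(\ell+h)-\mathcal E\qquad\text{and}\qquad a(\ell+f+h)-\mathcal E$$
are ample. They restrict on $Z$ to $(a-1)\ell$ and $(a-1)\ell+af$. Let $L_0$ and $L_1$ be very ample multiples of them. On $\bar H$, the class $L_0$ acts as zero and $L_1$ acts as a nonzero multiple of $f$.

**Cohomology.** Writing $\widetilde H^*$ for reduced cohomology, we have a triangle
$$\mathbb Q_V\to R\mu_*\mathbb Q_{\widetilde V}\to\mathbb Q_Z\otimes\widetilde H^*(F).\tag{6.2}$$
We compute the image of the induced map $\rho:H^*(\widetilde V)\to H\otimes\widetilde H^*(F)$. Let $J\subset H$ be the Gysin image of $H^*(\Delta)$. By weak Lefschetz, $J^q=\ell H^{q-2}$ for $q\le s$.

The space $H^*(\widetilde V)$ is spanned by pullbacks from $Z\times\widetilde Y$ and by Gysin images from the exceptional divisor. The pullbacks contribute $0$ in the nodal case and $H\otimes H^2(F)$ in the normal case. The exceptional divisor is a projective bundle over $\Delta\times F$, and it meets $Z\times F$ transversally along a section. So its classes contribute $J\otimes\widetilde H^*(F)$. Hence
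$$\operatorname{im}\rho=J\ \text{ in the nodal case},\qquad\operatorname{coker}\rho=(H/J)\otimes H^1(F)\ \text{ in the normal case}.\tag{6.3}$$

### 6.2. The last column and the row $i=0$

Take $Y=Y_1$ or the quartic surface, so that $r=1$ or $r=2$ respectively. By (6.2) and (6.3),
$$\ker\big(H^q(V)\to H^q(\widetilde V)\big)\cong\bar H^{q-r}\otimes\widetilde H^{r-1}(F)\qquad(q\le N),$$
compatibly with multiplication by $L$.

Let $\kappa_q(L)=\dim\ker(L:H^q(V)\to H^{q+2}(V))$. For $q\le N-2$, the class $L$ is injective on $H^q(\widetilde V)$. Therefore
$$\kappa_q(L)=\dim\widetilde H^{r-1}(F)\cdot\dim\ker\big(L:\bar H^{q-r}\to\bar H^{q-r+2}\big).$$
By (6.1), $\kappa_q(L_0)\ge\kappa_q(L_1)$ for all $q\le N-2$, with strict inequality for $r\le q\le N-2$.

The variety $V$ has hypersurface singularities, so $\mathbb Q_V[N]$ is perverse. For $1\le m\le N-1$, Lemma 5.1 and (5.1) give
$$\lambda_{d-m,d}=\lambda_{0,m+1}=\dim H^m(C^\circ,\mathbb Q)=b_m(V)-b_{m-2}(V)+\kappa_{m-2}(L)+\kappa_{m-1}(L).$$
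Consequently
$$\lambda_{d-m,d}\text{ and }\lambda_{0,m+1}\text{ are larger for }L_0\text{ than for }L_1\qquad(r+1\le m\le d-2).\tag{6.4}$$

With $Y=Y_1$ and $s=d-2$, this proves Theorem D(2) for $(i,d)$ with $2\le i\le d-2$, and for $(0,j)$ with $3\le j<d$.

### 6.3. The row $i=1$

Let $4\le j<d$. Take $s=j-2$ and $Y=Y_r$ with $r=d-j+1\ge2$. Then $\mu$ is finite, and (6.2) shows that
$$P^{j-1}=\mathbb Q_Z[s],\qquad K^{\ge j}=\mu_*\mathbb Q_{\widetilde V}.$$
By hard Lefschetz, $L$ is injective on $H^{s-1}(\widetilde V)$ and on $H^{s-1}(Z)$. So Lemma 5.1(3) and (5.1) identify $\lambda_{1,j}$ with the rank of the map
$$H^s(\widetilde V)/LH^{s-2}(\widetilde V)\to H^s/LH^{s-2}$$
induced by $\rho$. By (6.3),
$$\lambda_{1,j}=\dim\,(\ell H^{s-2}+LH^{s-2})/LH^{s-2}.$$
This is zero for $L_0$. The subspaces $\ell H^{s-2}$ and $L_1H^{s-2}$ have equal dimension by hard Lefschetz, and they are distinct by (6.1). So $\lambda_{1,j}>0$ for $L_1$.

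### 6.4. The remaining entries

Let $2\le i\le j-3$ and $j<d$. Let $V$ be the variety of §6.2 with $Y=Y_1$ and $\dim V=j-2$. Put $V'=V\times Y_r$ with $r=d-j+1\ge2$, so that $\dim V'=d-1$.

Consider the exact sequence
$$0\to\mathbb Q_{V'}\to p_*\mathbb Q_{V\times\mathbb P^r}\to\mathbb Q_{V\times y}\to0,$$
where $p$ is the finite gluing map. Its last two terms lie in perverse degrees $d-1$ and $j-2$. Hence
$${}^p\mathcal H^{j-1}(\mathbb Q_{V'})=\mathbb Q_{V\times y}[j-2].$$
Polarize $V'$ by $L+h$, with $h$ very ample on $Y_r$. Lemma 5.1(1) gives
$$\lambda_{i,j}(V',L+h)=\lambda_{i,j-1}(V,L).$$
By (6.4), this differs for $L=L_0$ and $L=L_1$.

Sections 6.2–6.4 cover all pairs that are not stable. This proves Theorem D(2). ∎

### 6.5. Proof of Theorem E

Take the quartic surface $Y$ and $s=N-2$. Then $V$ has hypersurface singularities and is smooth in codimension one, so it is normal. Statement (6.4) with $r=2$ gives the asserted dependence.

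For $d\le3$ all pairs are stable. For $d=4$ only $(2,4)$ and $(0,3)$ are not. Let $V$ be a normal threefold (compare the low-dimensional results of [RWZ]). The kernel of $P^3\to IC$ is supported on the singular locus, which has dimension $\le1$. So $H^1(V,K^{\ge3})$ injects into $IH^1(V)$, and $L$ is injective on it. By Proposition 5.2, $L$ is also injective on $H^0(V,K^{\ge3})$. Lemma 5.1 and (5.1) give
$$\lambda_{2,4}=\dim H^2(V,K^{\ge3})-\dim H^0(V,K^{\ge3}),$$
which does not involve $L$. Finally, the spectral sequence $H^i_{\mathfrak m}H^{n-j}_I(R)\Rightarrow H^{n+i-j}_{\mathfrak m}(R)$ gives $\sum(-1)^{i-j}\lambda_{i,j}=1$. This determines $\lambda_{0,3}$ from the other entries. ∎
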